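\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dk}{\partial_{\overline k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A SHORT PROOF OF INTEGRAL STABILITY FOR THE PLANAR CALDER\'ON PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clop, Faraco and Ruiz that planar conductivities bounded in a fractional Sobolev space are determined in $L^2$, with logarithmic stability, by their Dirichlet to Neumann maps. A single substitution controls the growth of the complex geometric optics solutions, and only classical facts on quasiconformal mappings are quoted.
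\end{abstract}

\section{Introduction}

Let $\Omega\subset\C$ be a bounded domain and let $\gamma$ be a measurable function on $\Omega$, bounded above and below by positive constants. The Dirichlet to Neumann map $\Lambda_\gamma:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends the trace of a solution $u\in H^1(\Omega)$ of
\begin{equation}\label{cond}
\nabla\cdot(\gamma\nabla u)=0
\end{equation}
to its boundary current. In weak form,
\[
\langle\Lambda_\gamma u,\varphi\rangle=\int_\Omega\gamma\,\nabla u\cdot\nabla\varphi,\qquad \varphi\in H^1(\Omega).
\]
Calder\'on's problem is to recover $\gamma$ from $\Lambda_\gamma$. In the plane, uniqueness was proved by Nachman \cite{N} for conductivities with two derivatives, by Brown and Uhlmann \cite{BU} with one, and by Astala and P\"aiv\"arinta \cite{AP} with none.

Stability means a bound for $\gamma_1-\gamma_2$ in terms of
\[
\rho=\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}.
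\]
Such a bound requires a priori information \cite{A}, and under finite smoothness assumptions it is at best logarithmic \cite{Ma}. Barcel\'o, Faraco and Ruiz \cite{BFR} obtained one for H\"older conductivities. Clop, Faraco and Ruiz \cite[Theorem 1.1]{CFR} then reached discontinuous conductivities with the following result, which is the subject of this note.

\begin{Theorem}\label{main}
Let $\Omega\subset\C$ be a bounded Lipschitz domain, $\alpha>0$, $1<p<\infty$ and $\tilde\alpha=\min\{\alpha,\frac12\}$. Suppose that, for $j=1,2$,
\begin{itemize}
\item[(I)] $1/K\le\gamma_j\le K$,
\item[(II)] $\|\gamma_j\|_{W^{\alpha,p}(\Omega)}\le\Gamma_0$.
\end{itemize}
Then
\begin{equation}\label{mainest}
\|\gamma_1-\gamma_2\|_{L^2(\Omega)}\le\frac{C}{|\log\rho|^{c\tilde\alpha^2}},
\end{equation}
where $c>0$ depends only on $K$, and $C$ only on $K,\alpha,p,\Gamma_0$ and the fixed domain $\Omega$.
\end{Theorem}

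In \cite{CFR} the exponent $c$ is also allowed to depend on $p$. The theorem was extended to rougher domains by Faraco and Rogers \cite{FR}, and to all bounded domains and all integral moduli of continuity by Faraco and Prats \cite{FP}, who also shortened part of the argument. This generality costs nothing in our proof, so we work in it. Extend $\gamma_1,\gamma_2$ by $1$ outside $\Omega$, and put
\[
\omega(t)=\min\Big\{1,\ t+\max_{j=1,2}\,\sup_{|y|\le t}\|\gamma_j(\cdot+y)-\gamma_j\|_{L^1(\C)}\Big\}.
\]

\begin{Theorem}\label{modulus}
Let $\Omega$ be a bounded domain and let $\gamma_1,\gamma_2$ satisfy (I). There are $b=b(K)>0$ and positive constants $C_0,C$, depending only on $K$ and $\diam\Omega$, such that
\[
\|\gamma_1-\gamma_2\|_{L^2(\Omega)}^2\le C\,\omega\big(\omega(1/R)^b\big)^b
\qquad\text{whenever }R\ge2\text{ and }\rho\le e^{-C_0R^2}.
\]
\end{Theorem}

An estimate of this type is the main quantitative result of \cite{FP}; our contribution is the proof. It uses no result from \cite{AP,BFR,CFR,FP}. In fact, since $\omega(t)\to0$ as $t\to0$, the case $\rho=0$ reproves the theorem of Astala and P\"aiv\"arinta.

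Most of the work in \cite{CFR} goes into two steps, and we replace both.

The first step concerns the solutions $f=e^{k\phi}$ of $\dbar f=\mu\overline{\partial f}$, for which one needs $\phi(z)\to z$ at a definite rate as $k\to\infty$. The proofs in \cite{BFR,CFR,FP,MV}, modelled on \cite{AP}, pass to $\phi^{-1}$, expand its derivative in a Neumann series and study the terms on the Fourier side. For discontinuous $\mu$ this also calls for a theorem on the smoothness of $\mu\circ\phi^{-1}$. Here we mollify $\mu$ at scale $t=1/|k|$ and compute $\dbar\log(f-\mu^t\overline f)$. The rate then follows from H\"older's inequality (Proposition \ref{decay}).

The second step passes from solutions to coefficients. In \cite{CFR,FP} one proves a regularity theorem for the derivatives of $f$ and interpolates. Here we write $(\gamma_1-\gamma_2)^2$, times a Jacobian, as a combination of two other Jacobians and integrate by parts once (Section \ref{last}).

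Thus we need no composition theorem, no fractional Leibniz rule, no frequency decomposition and no differentiability of $f$ beyond the first order. Nor do we transfer the boundary data to a disk.

The remaining framework is borrowed, although we prove all that we use. The solutions, their equation in $k$ and the idea of a degree argument in both variables come from \cite{AP}. The stability of the scattering transform and the quantitative degree argument come from \cite{BFR}; see also \cite{FP}. Lemma \ref{logarithm} is a variant of an argument in \cite[Section 4.4]{FP}, and the closing use of a negative power of the Jacobian follows \cite{CFR}.

The two replacements also have antecedents. For smooth $\mu$, the substitution $f\mapsto f-\mu\overline f$ is, up to a factor, the classical passage to pseudoanalytic functions \cite{BN}. Smoothing the coefficient at a scale tied to the frequency is familiar in higher dimensions \cite{PPU}. We are not aware of an earlier use of this combination to estimate $\phi$. The integration by parts is the one behind the div-curl lemma of Murat and Tartar \cite{Mu}.

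Section \ref{outline} lists the classical tools and the steps of the argument. Section \ref{reduction} derives Theorem \ref{main} from Theorem \ref{modulus}. The solutions are constructed in Section \ref{beltrami} and their growth is estimated in Section \ref{growth}. Theorem \ref{modulus} is proved in Section \ref{end}.

\subsection*{Notation}
For $z=x+iy$ we write $\partial=\frac12(\partial_x-i\partial_y)$, $\dbar=\frac12(\partial_x+i\partial_y)$ and $\{g,h\}=g_xh_y-g_yh_x$. The Jacobian of $f=u+iv$ is $J_f=\{u,v\}$, and $\Log$ is the principal logarithm. As in \cite{CFR}, $H^{1/2}(\partial\Omega)=H^1(\Omega)/H^1_0(\Omega)$, and $W^{\alpha,p}(\Omega)=[L^p(\Omega),W^{1,p}(\Omega)]_\alpha$ for $0<\alpha<1$. For $\alpha\ge1$ we only use that $W^{\alpha,p}(\Omega)$ embeds in $W^{1,p}(\Omega)$.

We assume $0\in\Omega$, and set $D=\{|z|<\diam\Omega+2\}$ and $\kappa=\frac{K-1}{K+1}$. Except in Section \ref{sobolev}, constants $C$ depend only on $K$ and $\diam\Omega$.

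\section{Outline of the proof}\label{outline}

\paragraph{From the conductivity equation to the Beltrami equation.}
Let $\gamma$ be one of the extended conductivities and $\mu=\frac{1-\gamma}{1+\gamma}$, so that $|\mu|\le\kappa\chi_\Omega$. For $f=u+iv\in W^{1,2}_{loc}(\C)$, the $\R$-linear equation
\begin{equation}\label{belt}
\dbar f=\mu\,\overline{\partial f}
\end{equation}
says that $v_x=-\gamma u_y$ and $v_y=\gamma u_x$. Hence
\begin{equation}\label{bracket}
\{g,v\}=\gamma\,\nabla g\cdot\nabla u\qquad\text{for all }g\in W^{1,2}_{loc}(\C),
\end{equation}
and $u$ solves \eqref{cond}. The boundary data enter only through Alessandrini's inequality \cite{A}. If $u,\tilde u$ solve \eqref{cond} for $\gamma_1,\gamma_2$ respectively, then by the symmetry of $\Lambda_{\gamma_2}$,
\begin{equation}\label{aless}
\Big|\int_\Omega(\gamma_1-\gamma_2)\nabla u\cdot\nabla\tilde u\Big|
=|\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u,\tilde u\rangle|
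\le\rho\,\|u\|_{H^1(\Omega)}\|\tilde u\|_{H^1(\Omega)}.
\end{equation}

\paragraph{Classical tools.}
Let $\Ca h=\frac1{\pi z}*h$ be the Cauchy transform and $T=\partial\Ca$ the Beurling transform. The following facts can be found in \cite[Chapters 3--5]{AIM}. In them $D'$ is any disk, and functions on $D'$ are extended by zero.
\begin{itemize}
\item[(F1)] If $h\in L^r(D')$ and $2<r<\infty$, then $\Ca h\in W^{1,r}_{loc}(\C)$ is the only solution of $\dbar G=h$ that tends to $0$ at infinity. Its norm in $C^{0,1-2/r}(\C)$, supremum included, is at most $C(r,D')\|h\|_{L^r}$. In particular $\Ca$ is compact on $L^r(D')$.
\item[(F2)] $T$ is bounded on $L^r(\C)$ for $1<r<\infty$, and its norm tends to $1$ as $r\to2$.
\item[(F3)] If $|\nu|\le\kappa\chi_{D'}$, then $\phi=z+\Ca(I-\nu T)^{-1}\nu$ is a $K$-quasiconformal homeomorphism of $\C$ with $\dbar\phi=\nu\,\partial\phi$. Every $W^{1,2}_{loc}(\C)$ solution of this equation is $H\circ\phi$ with $H$ entire. We call $\phi$ a \emph{principal map} for $D'$.
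\item[(F4)] A $K$-quasiconformal map has a $K$-quasiconformal inverse, has positive Jacobian almost everywhere, and obeys the change of variables formula.
\end{itemize}
Fix finite exponents $q,m>2$, depending only on $K$, with
\[
\kappa\|T\|_{L^q\to L^q}<1,\qquad \frac1q+\frac1m<\frac12,
\]
and set $\beta=1-2/q$ and $b=\beta/m$. By (F1)--(F3), principal maps for $D$ satisfy
\begin{equation}\label{principal}
\|\dbar\phi\|_{L^q(\C)}+\|\partial\phi-1\|_{L^q(\C)}+\|\phi-z\|_{C^{0,\beta}(\C)}\le C.
\end{equation}
The inverse $\phi^{-1}$ is then conformal outside a disk of radius $C$, and $\phi^{-1}(z)-z\to0$ at infinity. By (F3) and Liouville's theorem it is a principal map for that disk, so it too satisfies \eqref{principal}. Changing variables,
\begin{equation}\label{negative}
\int_D J_\phi^{\,1-q/2}=\int_{\phi(D)}J_{\phi^{-1}}^{\,q/2}\le C.
\end{equation}

\paragraph{Strategy.}
There are four steps.
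\begin{itemize}
\item[(i)] Solutions of \eqref{belt} that behave like $e^{kz}$ give a function $P(z,k)$ with $\dk P=\overline{\tau(k)}\,\overline P$. The coefficient $\tau$ depends stably on $\Lambda_\gamma$.
\item[(ii)] $P$ has a logarithm equal to $kz+o(|k|)$, with an error controlled by $\omega$.
\item[(iii)] Counting zeros in $|k|<R$ shows that the solutions for $\gamma_1$ and $\gamma_2$ are uniformly close on $D$ when $k=1$.
\item[(iv)] An integration by parts shows that the conductivities are close in $L^2$.
\end{itemize}

\section{Moduli of continuity and reduction to Theorem \ref{modulus}}\label{reduction}

\subsection{Fractional Sobolev spaces}\label{sobolev}

\begin{proof}[Theorem \ref{modulus} implies Theorem \ref{main}]
Here constants may depend on all the parameters of Theorem \ref{main}. Let $|y|\le t\le1$ and $\Omega_t=\{z\in\Omega:\dist(z,\partial\Omega)>t\}$. The map $g\mapsto g(\cdot+y)-g$, with values in $L^p(\Omega_t)$, has norm at most $2$ on $L^p(\Omega)$ and at most $Ct$ on $W^{1,p}(\Omega)$. By interpolation and H\"older's inequality,
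\[
\|\gamma_j(\cdot+y)-\gamma_j\|_{L^1(\Omega_t)}\le C\,t^{\min\{\alpha,1\}}.
\]
Outside $\Omega_t$ the difference is bounded by $K$ and vanishes except within distance $t$ of $\partial\Omega$. That set has area at most $Ct$, because $\Omega$ is Lipschitz. Therefore $\omega(t)\le Ct^{\tilde\alpha}$, and Theorem \ref{modulus} gives
\[
\|\gamma_1-\gamma_2\|_{L^2(\Omega)}^2\le CR^{-b^2\tilde\alpha^2}
\qquad\text{if }R\ge2\text{ and }\rho\le e^{-C_0R^2}.
\]
If $\rho=0$, let $R\to\infty$. If $0<\rho\le e^{-4C_0}$, take $R^2=|\log\rho|/C_0$ to get \eqref{mainest} with $c=b^2/4$. In the remaining case $|\log\rho|\le C$, since always $\rho\le2K$, and \eqref{mainest} follows from (I).
\end{proof}

\subsection{Mollification}

The regularity of the conductivities is used only through the next lemma. Fix a smooth $\eta\ge0$ with integral $1$ and support in the unit disk, and write $\psi^t=\psi*\eta_t$, where $\eta_t=t^{-2}\eta(\cdot/t)$.

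\begin{Lemma}\label{mollify}
Let $\psi$ be $\mu_j$ or $\gamma_j(\gamma_1-\gamma_2)$, $j=1,2$, and let $0<t\le1$. Then $\psi^t\in C_0^\infty(D)$, $\|\psi^t\|_{L^\infty}\le\|\psi\|_{L^\infty}$, and
\[
\|\psi-\psi^t\|_{L^m}+t\,\|\nabla\psi^t\|_{L^m}\le C\,\omega(t)^{1/m}.
\]
\end{Lemma}

\begin{proof}
The function $\psi$ vanishes outside $\Omega$ and is a bounded Lipschitz function of $(\gamma_1,\gamma_2)\in[1/K,K]^2$. So for $|y|\le t$,
\[
\|\psi(\cdot-y)-\psi\|_{L^m}^m\le C\|\psi(\cdot-y)-\psi\|_{L^1}\le C\omega(t).
\]
Now $\psi^t-\psi$ and $\nabla\psi^t$ are the integrals of $\psi(\cdot-y)-\psi$ against $\eta_t(y)$ and $\nabla\eta_t(y)$ respectively. Apply Minkowski's inequality.
\end{proof}

Since $t\le\omega(t)\le1$ for $t\le1$, we also have
\begin{equation}\label{atleastone}
R\,\omega(1/R)^{1/m}\ge1\qquad\text{for }R\ge1.
\end{equation}

\section{Beltrami equations and the scattering transform}\label{beltrami}

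We omit the index $j$ when only one conductivity is involved. Smoothness in a complex parameter always means smoothness in its real and imaginary parts.

\subsection{Complex geometric optics solutions}

\begin{Lemma}\label{cgo}
For $a,k\in\C$, equation \eqref{belt} has exactly one solution $f_a(\cdot,k)\in W^{1,q}_{loc}(\C)$ with $e^{-kz}f_a(z,k)\to a$ as $z\to\infty$. It is $\R$-linear in $a$, and
\begin{equation}\label{forms}
f_a(\cdot,k)=a\,e^{k\phi_{a,k}}=e^{kz}(a+\Ca h_{a,k}),
\end{equation}
where $\phi_{a,k}$ is a principal map for $D$ and $h_{a,k}\in L^q(D)$ depends smoothly on $(a,k)$.
\end{Lemma}

\begin{proof}
Let $f$ be a solution with this normalization. Then $\dbar f=\nu\,\partial f$ for some $|\nu|\le|\mu|$, so $f=H\circ\phi$ as in (F3). Since $\phi(z)-z\to0$, the entire function $e^{-k\zeta}H(\zeta)$ tends to $a$ at infinity. Hence it is constant and $f=ae^{k\phi}$. In particular $f=0$ if $a=0$, which gives uniqueness and linearity.

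For $h\in L^q(D)$, the function $e^{kz}(a+\Ca h)$ solves \eqref{belt} exactly when
\[
h-\mu\,e^{\overline{kz}-kz}\,\overline{(Th+k\,\Ca h)}=\mu\,e^{\overline{kz}-kz}\,\overline{ka}.
\]
The exponential is unimodular. By the choice of $q$ and (F1), the $\R$-linear operator on the left is a compact perturbation of an invertible operator on $L^q(D)$. It is injective by the case $a=0$ above, hence invertible. It depends smoothly on $k$ in operator norm, and therefore so does its inverse.
\end{proof}

Outside $\overline\Omega$ the solution is holomorphic, and near infinity
\begin{equation}\label{expansion}
f_a(z,k)=e^{kz}\Big(a+\frac{\ell_a(k)}z+O(z^{-2})\Big),\qquad
\ell_a(k)=\frac{ak}\pi\int_D\dbar\phi_{a,k}.
\end{equation}
Define the \emph{scattering transform} by $\tau=\frac12(\ell_1+i\ell_i)$. From the $\R$-linearity of $a\mapsto\ell_a$ and from \eqref{principal},
\begin{equation}\label{tau}
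\ell_a+i\ell_{ia}=2\tau\overline a,\qquad |\tau(k)|\le C|k|.
\end{equation}

To treat the real and imaginary parts of $f_a$ together, fix $\lambda\in\{1,i\}$. By $\R$-linearity there is a unique $P(z,k)\in\C$ with
\begin{equation}\label{defP}
\Re\big(aP(z,k)\big)=\Re\big(\lambda f_a(z,k)\big)\qquad\text{for all }a\in\C.
\end{equation}
By Lemma \ref{cgo}, $P$ is continuous on $\C^2$ and smooth in $k$, and $P(z,0)=\lambda$.

\begin{Lemma}\label{dbark}
We have $\dk P(z,k)=\overline{\tau(k)}\;\overline{P(z,k)}$.
\end{Lemma}

\begin{proof}
Write $k=k_1+ik_2$. Equation \eqref{belt} is $\R$-linear and does not involve $k$, so $\partial_{k_1}f_a$ and $\partial_{k_2}f_{ia}$ solve it. Differentiating the last expression in \eqref{forms} gives
\[
e^{-kz}\partial_{k_1}f_a=az+\ell_a+O(1/z),\qquad
e^{-kz}\partial_{k_2}f_{ia}=-az+i\ell_{ia}+O(1/z).
\]
By \eqref{tau} and uniqueness, $\partial_{k_1}f_a+\partial_{k_2}f_{ia}=f_{2\tau\overline a}$. In terms of $P$ this gives
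\[
\Re(2a\,\dk P)=\Re(2\tau\overline aP)=\Re\big(2a\,\overline\tau\,\overline P\big)\qquad\text{for all }a.\qedhere
\]
\end{proof}

\subsection{Stability of the scattering transform}

\begin{Lemma}\label{scattering}
For every $k\in\C$, $\ |\tau_1(k)-\tau_2(k)|\le C\rho\,|k|e^{C|k|}$.
\end{Lemma}

\begin{proof}
By \eqref{tau} we may assume $k\ne0$. Let $|a|=|\tilde a|=1$ and
\[
f=u+iv=f_{j,a}(\cdot,k),\qquad \tilde f=\tilde u+i\tilde v=f_{2,\tilde a}(\cdot,-k),
\]
where the first index is that of the conductivity. By \eqref{bracket}, Stokes' theorem and the expansion \eqref{expansion},
\begin{align*}
\int_\Omega(\gamma_j-\gamma_2)\nabla u\cdot\nabla\tilde u
&=-\int_D\big(\{u,\tilde v\}+\{v,\tilde u\}\big)=-\Im\int_{\partial D}f\,d\tilde f\\
&=2\pi\Re\big[k\tilde a\,\ell_{j,a}(k)+ka\,\ell_{2,\tilde a}(-k)\big].
\end{align*}
Subtract the identity for $j=2$, whose left side is zero, from that for $j=1$. By \eqref{forms} and \eqref{principal}, the $H^1(\Omega)$ norms of $f-a$ and $\tilde f-\tilde a$ are at most $C|k|e^{C|k|}$. Applying \eqref{aless} to their real parts, we obtain
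\[
\big|\Re\big[k\tilde a\,(\ell_{1,a}(k)-\ell_{2,a}(k))\big]\big|\le C\rho\,|k|^2e^{C|k|}.
\]
Maximize over $\tilde a$, and take $a=1$ and $a=i$.
\end{proof}

\section{Uniform subexponential growth}\label{growth}

\subsection{Estimates for the Beltrami equation}

The next proposition is the main point of this note.

\begin{Prop}\label{decay}
If $a\ne0$ and $|k|\ge1$, then
\[
\|\phi_{a,k}-z\|_{L^\infty(\C)}\le C\,\omega(1/|k|)^{1/m}.
\]
\end{Prop}

\begin{proof}
Write $\phi=\phi_{a,k}$, $f=ae^{k\phi}$ and $t=1/|k|$. Since $f$ has no zeros and $|\mu^t|\le\kappa$, we may define
\[
G=k(\phi-z)+\Log\big(1-\mu^t\,\overline f/f\big)\in W^{1,q}_{loc}(\C).
\]
This function tends to $0$ at infinity, and $ae^{kz+G}=f-\mu^t\overline f$. Hence, by \eqref{belt},
\[
\dbar G=\frac{(\mu-\mu^t)\,\overline{\partial f}-\overline f\;\dbar\mu^t}{f-\mu^t\overline f}.
\]
As $\partial f=kf\,\partial\phi$ and $|f-\mu^t\overline f|\ge(1-\kappa)|f|$, the size of $f$ cancels:
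\[
|\dbar G|\le\frac{|k|}{1-\kappa}\Big(|\mu-\mu^t|\,|\partial\phi|+t\,|\nabla\mu^t|\Big).
\]
The right side is supported in $D$. Let $\frac1r=\frac1q+\frac1m$, so that $2<r<m$. By (F1), H\"older's inequality, \eqref{principal} and Lemma \ref{mollify},
\[
\|G\|_{L^\infty(\C)}\le C\|\dbar G\|_{L^r(D)}\le C|k|\,\omega(t)^{1/m}.
\]
Finally $|G-k(\phi-z)|\le C$, and this constant is absorbed by \eqref{atleastone}.
\end{proof}

\subsection{Estimates for the logarithm of $P$}

\begin{Lemma}\label{logarithm}
We can write $P=\lambda e^U$, where $U$ is continuous on $\C^2$ and smooth in $k$, $U(z,0)=0$, and
\begin{equation}\label{Ubound}
|U(z,k)-kz|\le C_1|k|\,\omega(1/|k|)^{1/m}\qquad\text{for }z\in\C,\ |k|\ge1.
\end{equation}
Here $C_1\ge1$ depends only on $K$ and $\diam\Omega$.
\end{Lemma}

\begin{proof}
For $a\ne0$ let $\theta_a(z,k)=k(\phi_{a,k}(z)-z)$. As a function of $z$, this is the continuous logarithm of $1+a^{-1}\Ca h_{a,k}$ that vanishes at infinity. The function $1+a^{-1}\Ca h_{a,k}$ is bounded away from zero and depends continuously on $(a,k)$ in the supremum norm. Hence $\theta_a(z,k)$ is continuous in $(a,z,k)$.

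The $\R$-linear map $a\mapsto f_a(z,k)$ is injective by \eqref{forms}. So there is a unique $a=a(z,k)\ne0$, continuous in $(z,k)$, with $\lambda f_a(z,k)=1$. For this $a$,
\[
a^{-1}=\lambda e^{kz+\theta_a},\qquad \Re(aP)=1.
\]
Thus $U=kz+\theta_a+\Log(aP)$ is a continuous logarithm of $P/\lambda$. It vanishes at $k=0$, and it is smooth in $k$ because $P$ is.

Let $\Theta=\sup_{a'\ne0}|\theta_{a'}(z,k)|$. Then $|a|\le|e^{-kz}|e^\Theta$, and by \eqref{defP},
\[
|P|\le\max_{|a'|=1}|f_{a'}(z,k)|\le|e^{kz}|e^{\Theta}.
\]
Hence $1\le|aP|\le e^{2\Theta}$ and $|U-kz|\le3\Theta+\pi/2$. Proposition \ref{decay} and \eqref{atleastone} give \eqref{Ubound}.
\end{proof}

\section{Proof of Theorem \ref{modulus}}\label{end}

\subsection{Stability of the solutions}

A holomorphic function with two zeros in a disk cannot have winding number one on its boundary. We need an approximate version of this fact.

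\begin{Lemma}\label{zeros}
Let $R\ge2$ and $M,\varepsilon\ge0$. Let $W$ be a $C^1$ function on $\{|k|\le R\}$ with
\[
W(0)=W(1)=0,\qquad |\dk W|\le M|W|+\varepsilon.
\]
If $W$ has no zeros on the circle $|k|=R$ and has winding number $1$ there, then
\[
\min_{|k|=R}|W|\le6R^2e^{4MR}\varepsilon.
\]
\end{Lemma}

\begin{proof}
Write $\dk W=AW+B$ with measurable $|A|\le M$ and $|B|\le\varepsilon$, extended by zero outside the disk. Put $s=\Ca A$ and $g=\Ca(e^{-s}B)$. The integral of $1/(\pi|k|)$ over any disk of radius $R$ is at most $2R$, so $|s|\le2MR$ and $|g|\le2Re^{2MR}\varepsilon$. The function
\[
H=e^{-s}W-g+(1-k)g(0)+kg(1)
\]
is continuous on the closed disk and holomorphic inside, and it vanishes at $0$ and $1$. Moreover
\[
|e^sH-W|\le e^{2MR}(2R+2)\|g\|_{L^\infty}\le6R^2e^{4MR}\varepsilon.
\]
If $|W|$ exceeded this bound on the whole circle, then $e^sH$, and hence $H$, would have winding number $1$ there. This contradicts the argument principle.
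\end{proof}

From now on, $F_j=f_{j,1}(\cdot,1)$ denotes the solution for $\gamma_j$ with $a=k=1$.

\begin{Prop}\label{solutions}
There is $C_0$, depending only on $K$ and $\diam\Omega$, such that if $R\ge2$ and $\rho\le e^{-C_0R^2}$, then
\[
\|F_1-F_2\|_{L^\infty(D)}\le C\,\omega(1/R)^b.
\]
\end{Prop}

\begin{proof}
Fix $z\in D$ and $\lambda\in\{1,i\}$, and let $U_1,U_2$ be given by Lemma \ref{logarithm}. By \eqref{Ubound}, the continuous map $w\mapsto w-U_1(w,1)+U_2(z,1)$ takes values in the closed disk of radius $2C_1$ about $z$. By Brouwer's theorem it has a fixed point $w$ in that disk. Then
\[
W(k)=U_1(w,k)-U_2(z,k)
\]
vanishes at $k=0$ and at $k=1$. We claim that
\begin{equation}\label{close}
|w-z|\le3C_1\,\omega(1/R)^{1/m}.
\end{equation}

Suppose not. On $|k|=R$ we have $|W(k)-k(w-z)|\le2C_1R\,\omega(1/R)^{1/m}$ by \eqref{Ubound}. So $W$ has winding number $1$ on this circle, and $|W|\ge1$ there by \eqref{atleastone}. On the other hand, Lemma \ref{dbark} gives $\dk U_j=\overline{\lambda^2\tau_j}\,e^{-2i\Im U_j}$. Hence, by \eqref{tau} and Lemma \ref{scattering},
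\[
|\dk W|\le2|\tau_1|\,|W|+|\tau_1-\tau_2|\le CR\,|W|+C\rho\,Re^{CR}\qquad\text{for }|k|\le R.
\]
Lemma \ref{zeros} now yields $1\le\rho\,e^{C_2R^2}$, with $C_2$ depending only on $K$ and $\diam\Omega$. This is impossible if $C_0=C_2+1$, and \eqref{close} follows.

Since $W(1)=0$, we have $P_1(w,1)=P_2(z,1)$, and \eqref{defP} with $a=1$ gives $\Re(\lambda F_1(w))=\Re(\lambda F_2(z))$. Since $F_1$ is the exponential of a principal map and $|z|,|w|\le C$, estimates \eqref{principal} and \eqref{close} give
\[
\big|\Re\big(\lambda F_1(z)-\lambda F_2(z)\big)\big|\le|F_1(z)-F_1(w)|\le C|z-w|^\beta\le C\,\omega(1/R)^b.
\]
The two choices of $\lambda$ control the real and imaginary parts of $F_1(z)-F_2(z)$.
\end{proof}

\subsection{Stability of the conductivities}\label{last}

\begin{proof}[Proof of Theorem \ref{modulus}]
Let $C_0$ be as in Proposition \ref{solutions}, and let $R\ge2$ and $\rho\le e^{-C_0R^2}$. Put $t=\omega(1/R)^b\in(0,1]$ and $F_j=u_j+iv_j$. By that proposition and \eqref{principal},
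\begin{equation}\label{known}
\|F_1-F_2\|_{L^\infty(D)}\le Ct,\qquad \|\nabla F_j\|_{L^q(D)}\le C.
\end{equation}
By \eqref{bracket}, $J_{F_1}=\gamma_1|\nabla u_1|^2$ and
\begin{align*}
\{u_1,v_1-v_2\}&=J_{F_1}-\gamma_2\nabla u_1\cdot\nabla u_2,\\
\{v_1,u_1-u_2\}&=-J_{F_1}+\gamma_1\nabla u_1\cdot\nabla u_2.
\end{align*}
Set $\psi_j=\gamma_j(\gamma_1-\gamma_2)$. Multiplying the two identities by $\psi_1$ and $\psi_2$ and adding,
\begin{equation}\label{identity}
(\gamma_1-\gamma_2)^2J_{F_1}=\psi_1\{u_1,v_1-v_2\}+\psi_2\{v_1,u_1-u_2\}.
\end{equation}
Each term on the right has the form $\psi\{g,\delta\}$, with $\psi$ as in Lemma \ref{mollify}. By \eqref{known}, $|\delta|\le Ct$ on $D$, and $\nabla g$, $\nabla\delta$ have norm at most $C$ in $L^q(D)$. Integrating the smooth part of $\psi$ by parts,
\[
\int_D\psi\{g,\delta\}=\int_D(\psi-\psi^t)\{g,\delta\}+\int_D\delta\,\{\psi^t,g\}.
\]
Since $\frac1m+\frac2q<1$, this is at most $C\|\psi-\psi^t\|_{L^m}+Ct\|\nabla\psi^t\|_{L^m}\le C\omega(t)^{1/m}$ in absolute value. Write $F_1=e^\phi$ with $\phi$ principal. Then $J_\phi=|F_1|^{-2}J_{F_1}\le CJ_{F_1}$ on $D$, so \eqref{identity} gives
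\[
\int_D(\gamma_1-\gamma_2)^2J_\phi\le C\,\omega(t)^{1/m}.
\]
It remains to remove the weight. As $\beta/(1-\beta)=q/2-1$, H\"older's inequality and \eqref{negative} give
\[
\int_D|\gamma_1-\gamma_2|^{2\beta}
\le\Big(\int_D(\gamma_1-\gamma_2)^2J_\phi\Big)^{\beta}\Big(\int_DJ_\phi^{\,1-q/2}\Big)^{1-\beta}
\le C\,\omega(t)^b.
\]
Finally $|\gamma_1-\gamma_2|^2\le K^2|\gamma_1-\gamma_2|^{2\beta}$. This proves Theorem \ref{modulus} and, by Section \ref{sobolev}, Theorem \ref{main}.
\end{proof}

\end{document}
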